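\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}
\calclayout

\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}

\title[Gibbs measures over countable alphabets from a generating function]{Gibbs measures on shift spaces over countable alphabets from a generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D35, 37B10}
\keywords{Thermodynamic formalism, Gibbs measures, hidden Gibbs measures, sub-additive sequences}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iommi, Lacalle and Yayama on the existence and uniqueness of Gibbs and equilibrium measures for a class of sub-additive sequences on countable sofic shifts. The invariant Gibbs measure is obtained as a single limit of explicit series. Its construction involves no approximation by compact subshifts, and the sofic hypothesis is not used. As applications, we recover the variational principle for these sequences and the theorem on hidden Gibbs measures.
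\end{abstract}

\maketitle

\section{Introduction}

A basic theorem of thermodynamic formalism, due to Bowen \cite{Bo}, says that specification and bounded distortion single out one invariant measure, which is both a Gibbs measure and an equilibrium measure. For shift spaces, this theorem has been extended in two directions. Mauldin and Urba\'nski \cite{MU} and Sarig \cite{S} allowed the alphabet to be countable. Barreira \cite{Ba} and Mummert \cite{Mu} replaced Birkhoff sums by almost-additive sequences, and Feng \cite{Fe} replaced them by sub-additive sequences that become super-additive once a short connecting word is inserted. The two directions were combined by Iommi and Yayama \cite{IY} for almost-additive sequences on Markov shifts, and by K\"aenm\"aki and Reeve \cite{KR} for sequences of Feng's type on the full shift. Iommi, Lacalle and Yayama \cite[Theorem 5.1]{ILY} then treated sequences of Feng's type on finitely irreducible countable sofic shifts, and applied the result to factors of Gibbs measures.

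The proofs in \cite{IY, KR, ILY} share one plan. The space is exhausted by compact subshifts, whose pressures are shown to converge to the pressure of the whole space. On each of them an invariant Gibbs measure is built by weak limits and averaging along the shift, and the Gibbs constants are shown to be independent of the subshift. A further weak limit, for which the lack of compactness has to be overcome, gives the measure. In \cite{ILY} the compact subshifts are found through a Markov cover, and the uniformity of the constants is the longest part of the argument. The recent existence criterion of Yayama \cite{Y2} concerns finite alphabets, and its proof also takes a weak limit and then averages.

In this paper, we prove the theorem of \cite{ILY} without any of these steps. Let $a(u)$ be the weight that the sequence gives to the word $u$, and let $P$ be the pressure. The Gibbs measure is
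\begin{equation}\label{formula}
\mu([u])=\lim_{t\uparrow e^{-P}}\frac{\sum_{v,v'}a(vuv')\,t^{|vuv'|}}{\sum_{v,v'}a(vv')\,t^{|vv'|}},
\end{equation}
where $v$ and $v'$ run over all finite words. Since the sums include all lengths, a connecting word is simply absorbed into $v$ or $v'$, and the Gibbs bounds follow at once. Since they extend $u$ on both sides, additivity and shift invariance come from the same computation. The infinite alphabet is handled by dominated convergence.

Letting the parameter of a divergent series tend to its critical value is the idea of Patterson \cite{Pa}. Two-sided sums, with $v$ and $v'$ of fixed lengths, are estimated in \cite[Lemma 3.3]{KR} as one step of the plan described above. What we contribute is the observation that the two-sided series \eqref{formula} replaces that whole plan. The remaining steps follow familiar lines: ergodicity is the usual bounded distortion argument, and uniqueness of the equilibrium measure is Bowen's argument \cite{Bo}, written with relative entropy much as in \cite{KR}. Both are proved in full. We use no result from thermodynamic formalism, not even for finite alphabets.

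In Section \ref{back} we fix the notation and restate the hypotheses in terms of words. The main result, Theorem \ref{main}, is stated and proved in Section \ref{gibbs}. It contains \cite[Theorem 5.1]{ILY}. The last two sections are applications and play no part in its proof. Section \ref{vp} derives the variational principle, and Section \ref{hidden} derives the theorem on hidden Gibbs measures \cite[Theorem 6.1]{ILY}. We consider Bowen sequences of finite pressure throughout. The variational principles in \cite{ILY} for infinite pressure or tempered variation are separate statements and are not treated here.

\section{Background}\label{back}

\subsection{Subshifts on countable alphabets}
Let $\Sigma=\N^{\N}$, with the product topology and the shift map $\sigma$. A \emph{word} is a finite string of symbols from $\N$, possibly the empty word $\varepsilon$. We write $|u|$ for the length of $u$ and $[u]\subset\Sigma$ for its cylinder, so that $[\varepsilon]=\Sigma$. Unless a range is indicated, sums over $u,v,w$ run over all words, and sums over $i$ run over all symbols.

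A \emph{subshift} is a nonempty closed set $X\subset \Sigma$ with $\sigma(X)\subset X$. A word $u$ is \emph{allowable} if $[u]$ meets $X$. The set of allowable words is $B(X)$, and $B_n(X)$ consists of those of length $n$. We regard the set $M(X,\sigma)$ of invariant Borel probability measures on $X$ as a subset of $M(\Sigma,\sigma)$. Since $X$ is closed, $\nu\in M(\Sigma,\sigma)$ belongs to $M(X,\sigma)$ if and only if $\nu([u])=0$ for all $u\notin B(X)$.

For $\nu\in M(\Sigma,\sigma)$ put $H_n(\nu)=-\sum_{|u|=n}\nu([u])\log\nu([u])$, with the convention that terms of zero measure are omitted. The Kolmogorov--Sinai theorem for countable generators (see \cite{Do}) states that
\begin{equation}\label{KS}
h_\nu(\sigma)=\lim_{n\to\infty}\frac{H_n(\nu)}{n}=\inf_{n\geq1}\frac{H_n(\nu)}{n}\qquad\text{whenever } H_1(\nu)<\infty .
\end{equation}

\begin{lema}\label{compare}
If finite Borel measures $\alpha,\beta$ on $\Sigma$ satisfy $\alpha([u])\leq\beta([u])$ for every word $u$, then $\alpha\leq\beta$.
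\end{lema}

\begin{proof}
An open set is the disjoint union of the maximal cylinders it contains, so the inequality holds for open sets. It extends to Borel sets by outer regularity of $\beta$.
\end{proof}

\subsection{Sequences of continuous functions}
Let $X$ be a subshift and $\F=\{\log f_n\}_{n=1}^\infty$, where each $f_n:X\to(0,\infty)$ is continuous. We call $\F$ a \emph{Bowen sequence} if there is $M\geq 1$ such that $f_n(x)\leq Mf_n(y)$ whenever $x,y\in X$ have the same first $n$ symbols. For $u\in B_n(X)$ with $n\geq1$, put
\[
s(u)=\sup\{f_n(x):x\in[u]\cap X\},\qquad Z_n(\F)=\sum_{u\in B_n(X)}s(u).
\]
The \emph{pressure} is $P(\F)=\limsup_{n}(1/n)\log Z_n(\F)$. The hypotheses of \cite{ILY}, with their original labels, are as follows.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} There is $C\geq0$ such that $f_{n+m}(x)\leq e^Cf_n(x)f_m(\sigma^nx)$ for all $n,m\geq1$ and $x\in X$.
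\item\label{C2} There are $p\in\N$ and $D>0$ such that any nonempty $u,v\in B(X)$ admit a word $w$ with $|w|\leq p$, $uwv\in B(X)$ and $s(uwv)\geq Ds(u)s(v)$.
\item\label{C3} The words $w$ in \ref{C2} can be taken from a finite set.
\item\label{C4} $Z_1(\F)<\infty$.
\end{enumerate}

\begin{defi}
A measure $\nu\in M(X,\sigma)$ is a \emph{Gibbs measure} for $\F$ if there are $C_0>0$ and $P'\in\R$ such that
\[
C_0^{-1}\leq\frac{\nu([x_1\dots x_n])}{e^{-nP'}f_n(x)}\leq C_0\qquad\text{for all } x\in X,\ n\geq1.
\]
It is an \emph{equilibrium measure} for $\F$ if $\Lambda(\F,\nu):=\lim_n(1/n)\int\log f_n\,d\nu$ is greater than $-\infty$ and $h_\nu(\sigma)+\Lambda(\F,\nu)=P(\F)$.
\end{defi}

\subsection{Weights on words}
All that we need from these hypotheses can be expressed by one function on words, which is allowed to vanish.

\begin{defi}\label{weight}
A \emph{weight} is a function $a$ from words to $[0,\infty)$, with $a(\varepsilon)=1$, such that for some $p\in\N$ and $\delta>0$:
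\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $a(uv)\leq a(u)a(v)$ for all words $u,v$;
\item\label{W2} $\sum_{|w|\leq p}a(uwv)\geq\delta\, a(u)a(v)$ for all words $u,v$;
\item\label{W3} $0<\sum_i a(i)<\infty$.
\end{enumerate}
\end{defi}

Given a weight $a$ and $\nu\in M(\Sigma,\sigma)$, put
\[
Z_n=\sum_{|u|=n}a(u),\qquad \Lambda_n(\nu)=\sum_{|u|=n}\nu([u])\log a(u)\in[-\infty,\log Z_n].
\]
By \ref{W1} and the invariance of $\nu$, the sequences $\log Z_n$ and $\Lambda_n(\nu)$ are sub-additive. By \ref{W3} they never take the value $+\infty$. So Fekete's lemma gives two limits in $[-\infty,\infty)$:
\begin{equation}\label{fekete}
P:=\lim_{n\to\infty}\frac{\log Z_n}{n}=\inf_{n\geq1}\frac{\log Z_n}{n},\qquad
\Lambda(\nu):=\lim_{n\to\infty}\frac{\Lambda_n(\nu)}{n}=\inf_{n\geq1}\frac{\Lambda_n(\nu)}{n}.
\end{equation}
We say that $\nu$ is \emph{Gibbs for $a$} if there are $C_0>0$ and $P'\in\R$ with
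\[
C_0^{-1}e^{-|u|P'}a(u)\leq\nu([u])\leq C_0e^{-|u|P'}a(u)\qquad\text{for all words } u.
\]
Summing over the words of length $n$ shows that necessarily $P'=P$.

\begin{lema}\label{dictionary}
Let $\F$ be a Bowen sequence on a subshift $X$. Define $a(\varepsilon)=1$, $a(u)=e^Cs(u)$ for nonempty $u\in B(X)$, and $a(u)=0$ for $u\notin B(X)$.
\begin{enumerate}[label=(\roman*)]
\item If $\F$ satisfies \ref{C1}, \ref{C2} and \ref{C4}, then $a$ is a weight.
\item If $a$ is a weight, then $P(\F)=P$, and $\F$ and $a$ have the same Gibbs measures. Moreover $\Lambda(\F,\nu)=\Lambda(\nu)$ for $\nu\in M(X,\sigma)$, and $\Lambda(\nu)=-\infty$ for every other $\nu\in M(\Sigma,\sigma)$.
\end{enumerate}
\end{lema}

\begin{proof}
Conditions \ref{C1} and \ref{C4} give \ref{W1} and \ref{W3}. Condition \ref{C2} gives \ref{W2} with $\delta=\min\{1,De^{-C}\}$; when $u$ or $v$ is empty, use $w=\varepsilon$. Part (ii) holds because $a$ vanishes exactly off $B(X)$ and
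\begin{equation}\label{bowen}
f_n(x)\leq e^{-C}a(x_1\dots x_n)\leq Mf_n(x)\qquad\text{for all } x\in X,\ n\geq1. \qedhere
\end{equation}
\end{proof}

\section{Invariant Gibbs measures and uniqueness of equilibrium measures}\label{gibbs}

This section contains the main theorem and its proof. We first construct the measure, then show that it is ergodic, and finally compare it with the other invariant measures.

\begin{teo}\label{main}
Let $X$ be a subshift on a countable alphabet and $\F$ a Bowen sequence on $X$ satisfying \ref{C1}, \ref{C2} and \ref{C4}. Then $P(\F)$ is finite, $\F$ has a unique invariant Gibbs measure $\mu$, and $\mu$ is ergodic. If
\begin{equation}\label{star}
\sum_{i\in B_1(X)}s(i)\log s(i)>-\infty,
\end{equation}
then $\mu$ is the unique equilibrium measure for $\F$. If \eqref{star} fails, then $\F$ has no equilibrium measure.
\end{teo}

\begin{rem}
In \cite[Theorem 5.1]{ILY} it is also assumed that $X$ is a finitely irreducible countable sofic shift and that \ref{C3} holds, and the last assertion is not included. Condition \ref{C3} in fact follows from the other hypotheses \cite[Section 4.1]{ILY}, but we do not use it.
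\end{rem}

In the next three propositions, $a$ is an arbitrary weight.

\subsection{Construction of the Gibbs measure}

\begin{prop}\label{exist}
The number $P$ is finite, and there is $\mu\in M(\Sigma,\sigma)$ such that, for every word $u$,
\begin{equation}\label{G}
c\,e^{-|u|P}a(u)\leq\mu([u])\leq c^{-1}e^{-|u|P}a(u),\qquad\text{where } c=\delta^2\Big(\sum_{k=0}^pe^{kP}\Big)^{-2}.
\end{equation}
\end{prop}

\begin{proof}
For $t>0$ put $a_t(u)=t^{|u|}a(u)$. This function also satisfies \ref{W1}. The series $S(t)=\sum_ua_t(u)=\sum_{n\geq0}Z_nt^n$ has radius of convergence $R=e^{-P}\in(0,\infty]$. For $0<t<R$ define
\[
m_t(u)=\frac{1}{S(t)^2}\sum_{v,v'}a_t(vuv').
\]
We claim that, with $c(t)=\delta^2\big(\sum_{k=0}^pt^{-k}\big)^{-2}$,
\begin{gather}
c(t)\,a_t(u)\leq m_t(u)\leq a_t(u),\label{bounds}\\
0\leq m_t(u)-\sum_im_t(ui)\leq\frac{a_t(u)}{S(t)},\qquad 0\leq m_t(u)-\sum_im_t(iu)\leq\frac{a_t(u)}{S(t)}.\label{defect}
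\end{gather}
The upper bound in \eqref{bounds} follows from \ref{W1}. For the lower bound, two applications of \ref{W2} give
\[
\delta^2a_t(v)a_t(u)a_t(v')\leq\sum_{k,l=0}^pt^{-k-l}\sum_{|w|=k,\ |w'|=l}a_t(vw\,u\,w'v').
\]
Sum over $v$ and $v'$. The left side becomes $\delta^2S(t)^2a_t(u)$. For fixed $k$ and $l$ the pair $(vw,w'v')$ determines $v,w,w',v'$, so the inner sums on the right add up to at most $S(t)^2m_t(u)$. This proves \eqref{bounds}.

Next, $\sum_im_t(ui)$ consists of exactly those terms of $m_t(u)$ in which $v'\neq\varepsilon$. The remaining terms add up to $S(t)^{-2}\sum_va_t(vu)$, which is at most $a_t(u)/S(t)$ by \ref{W1}. This proves the first half of \eqref{defect}, and the second half is symmetric.

By \eqref{bounds} and \eqref{defect}, $c(t)\,tZ_1\leq\sum_im_t(i)\leq m_t(\varepsilon)\leq1$ for all $t<R$. Since $c(t)$ is positive and increasing, $R$ is finite, and so is $P$. By \eqref{fekete} we have $Z_nR^n\geq1$ for every $n$. Hence $S(t)\to\infty$ as $t\uparrow R$.

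There are countably many words, and $0\leq m_t(u)\leq a_R(u)$. So there is a sequence $t_j\uparrow R$ along which $m_t(u)$ converges, for every $u$, to some $m(u)$. Both $m_t(ui)$ and $m_t(iu)$ are at most $a_R(u)R\,a(i)$, which is summable in $i$. By dominated convergence, \eqref{bounds} and \eqref{defect} become
\[
c\,a_R(u)\leq m(u)\leq a_R(u),\qquad m(u)=\sum_im(ui)=\sum_im(iu).
\]
In particular $c\leq m(\varepsilon)\leq1$. By the first equality and Kolmogorov's extension theorem, $\mu([u])=m(u)/m(\varepsilon)$ defines a Borel probability measure on $\Sigma$. It is invariant by the second equality, and it satisfies \eqref{G}.
\end{proof}

\subsection{Ergodicity and uniqueness}
From now on $\mu$ denotes the measure just constructed.

\begin{prop}\label{ergodic}
The measure $\mu$ is ergodic. If $\nu\in M(\Sigma,\sigma)$ and $\nu\ll\mu$, then $\nu=\mu$. In particular, $\mu$ is the only Gibbs measure for $a$.
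\end{prop}

\begin{proof}
By \eqref{G} and \ref{W2}, with $\gamma=c^3\delta\min\{1,e^{-pP}\}$, all words $u,v$ satisfy
\[
\sum_{k=0}^p\mu\big([u]\cap\sigma^{-|u|-k}[v]\big)=\sum_{|w|\leq p}\mu([uwv])\geq\gamma\,\mu([u])\mu([v]).
\]
By Lemma \ref{compare}, the inequality between the two ends remains true with any Borel set $I$ in place of $[v]$. If $\sigma^{-1}I=I$, it reads $(p+1)\mu([u]\cap I)\geq\gamma\mu([u])\mu(I)$. By Lemma \ref{compare} again, we may replace $[u]$ by $\Sigma\setminus I$. This gives $\mu(\Sigma\setminus I)\mu(I)=0$, so $\mu$ is ergodic.

Let $\nu\ll\mu$ be invariant. The Birkhoff averages of the indicator of a Borel set $A$ converge to $\mu(A)$ almost everywhere for $\mu$, hence also for $\nu$. Integrating against $\nu$ gives $\nu(A)=\mu(A)$. Finally, any Gibbs measure for $a$ is bounded by a multiple of $\mu$ on cylinders, so it is absolutely continuous by Lemma \ref{compare}.
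\end{proof}

\begin{prop}\label{equilibrium}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\sum_ia(i)\log a(i)>-\infty$, then $\Lambda(\mu)>-\infty$ and $h_\mu(\sigma)+\Lambda(\mu)=P$. Otherwise $\Lambda(\mu)=-\infty$.
\item If $\nu\in M(\Sigma,\sigma)$ and $\Lambda(\nu)>-\infty$, then $h_\nu(\sigma)+\Lambda(\nu)\leq P$, and equality forces $\nu=\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $K=\log(1/c)$ and $Q_n(\nu)=-\sum_{|u|=n}\nu([u])\log\mu([u])\in[0,\infty]$. Taking logarithms in \eqref{G} gives
\begin{equation}\label{cross}
nP-\Lambda_n(\nu)-K\leq Q_n(\nu)\leq nP-\Lambda_n(\nu)+K.
\end{equation}

(i) The numbers $\mu([i])$ and $a(i)$ are uniformly comparable, and only finitely many $a(i)$ exceed $1$. So $\Lambda_1(\mu)>-\infty$ if and only if $\sum_ia(i)\log a(i)>-\infty$. If $\Lambda_1(\mu)=-\infty$, then $\Lambda(\mu)=-\infty$ by \eqref{fekete}. Otherwise, since $Q_n(\mu)=H_n(\mu)$, \eqref{cross} shows that $H_1(\mu)<\infty$. Dividing \eqref{cross} by $n$ and using \eqref{KS}, we get $P-\Lambda(\mu)=h_\mu(\sigma)<\infty$.

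(ii) By \eqref{fekete} and \eqref{cross}, $Q_n(\nu)\leq n(P-\Lambda(\nu))+K<\infty$. The inequality $\log x\leq x-1$, applied to $x=\mu([u])/\nu([u])$, gives $H_n(\nu)\leq Q_n(\nu)$. So \eqref{KS} applies to $\nu$, and
\begin{equation}\label{relative}
0\leq D_n:=\sum_{|u|=n}\nu([u])\log\frac{\nu([u])}{\mu([u])}=Q_n(\nu)-H_n(\nu)\leq n\big(P-\Lambda(\nu)-h_\nu(\sigma)\big)+K.
\end{equation}
Letting $n\to\infty$ proves that $h_\nu(\sigma)+\Lambda(\nu)\leq P$.

Suppose that equality holds, so that $D_n\leq K$ for all $n$. If $A$ is a union of cylinders of length $n$, then Jensen's inequality, applied on $A$ and on its complement $A^c$, gives
\[
K\geq D_n\geq\nu(A)\log\frac{\nu(A)}{\mu(A)}+\nu(A^c)\log\frac{\nu(A^c)}{\mu(A^c)}\geq\nu(A)\log\frac{1}{\mu(A)}-\log2.
\]
Every open set $U$ is an increasing union of such sets $A$. Hence $\mu(U)<\eta<1$ implies $\nu(U)\leq(K+\log2)/\log(1/\eta)$. By outer regularity of $\mu$ we get $\nu\ll\mu$, and so $\nu=\mu$ by Proposition \ref{ergodic}.
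\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a$ be the weight given by Lemma \ref{dictionary}. Since $a(i)=e^Cs(i)$ and $Z_1(\F)<\infty$, condition \eqref{star} is equivalent to $\sum_ia(i)\log a(i)>-\infty$. By Lemma \ref{dictionary}(ii), the theorem is now the combination of Propositions \ref{exist}, \ref{ergodic} and \ref{equilibrium}.
\end{proof}

\begin{rem}
By uniqueness, the measure built in Proposition \ref{exist} does not depend on the sequence $t_j$. This proves formula \eqref{formula}.
\end{rem}

\section{Variational principle}\label{vp}

In \cite{ILY}, the approximation of the pressure by compact subshifts is an ingredient in the construction of the Gibbs measure. Here the order is reversed, and the approximation follows from the explicit constant in \eqref{G}. The argument parallels \cite[Proposition 3.2]{KR}.

\begin{teo}\label{varprin}
Under the hypotheses of Theorem \ref{main},
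\[
P(\F)=\sup\big\{h_\nu(\sigma)+\Lambda(\F,\nu):\nu\in M(X,\sigma),\ \Lambda(\F,\nu)>-\infty\big\}.
\]
\end{teo}

\begin{proof}
We work with the weight $a$ of Lemma \ref{dictionary}. By Proposition \ref{equilibrium}(ii), the supremum is at most $P$. Let $a^N$ agree with $a$ on the words over $\{1,\dots,N\}$ and vanish on all other words. It satisfies \ref{W1}. If $u,v$ are words over $\{1,\dots,N\}$, then replacing $a$ by $a^N$ lowers the sum in \ref{W2} by at most $a(u)a(v)\sum_{|w|\leq p}(a(w)-a^N(w))$. The last sum tends to $0$ as $N\to\infty$, because $\sum_{|w|\leq p}a(w)<\infty$. So, for large $N$, the function $a^N$ is a weight with constants $p$ and $\delta/2$.

Let $P_N\leq P$ be its pressure and $\mu_N$ its Gibbs measure. The number $\Lambda(\mu_N)$ is the same for $a$ and for $a^N$, and Proposition \ref{equilibrium}(i) gives $h_{\mu_N}(\sigma)+\Lambda(\mu_N)=P_N$. The constant in \eqref{G} for $a^N$ is at least $c/4$, so
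\[
\frac c4\sum_{|u|=n}a^N(u)\leq e^{nP_N}.
\]
Letting first $N\to\infty$ and then $n\to\infty$, we obtain $P\leq\sup_NP_N$.
\end{proof}

\begin{rem}\label{onlyweight}
Conditions \ref{C1}, \ref{C2} and \ref{C4} have been used only through Lemma \ref{dictionary}(i). Thus Theorems \ref{main} and \ref{varprin} hold for any Bowen sequence whose associated function $a$ is a weight.
\end{rem}

\section{Application to hidden Gibbs measures}\label{hidden}

The image of a Gibbs measure under a factor map is called a hidden Gibbs measure. We now describe these images, using the fact that weights can be summed over fibres. For finite alphabets this fact is due to Feng \cite[Lemma 5.7]{Fe}; see also Yayama \cite{Y1}.

Let $\pi:X\to Y$ be a \emph{one-block factor map} between subshifts, that is, a surjection induced by a map on symbols. Given a sequence $\F$ on $X$, define $\G=\{\log g_n\}_{n=1}^\infty$ on $Y$ by
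\[
g_n(y)=\sum_{u\in B_n(X),\ \pi(u)=y_1\dots y_n}s(u).
\]
In \cite{ILY}, $g_n(y)$ is defined by choosing one point in each of these cylinders, summing $f_n$ over the chosen points, and taking the supremum over all choices. The two definitions agree, because the choices are independent.

\begin{teo}\label{factor}
Let $X$, $\F$ and $\mu$ be as in Theorem \ref{main}, and let $\pi:X\to Y$ be a one-block factor map. Then $\pi\mu=\mu\circ\pi^{-1}$ is ergodic and is the unique invariant Gibbs measure for $\G$. Moreover,
\[
P(\F)=P(\G)=\sup\big\{h_\nu(\sigma)+\Lambda(\G,\nu):\nu\in M(Y,\sigma),\ \Lambda(\G,\nu)>-\infty\big\}.
\]
If \eqref{star} holds, then $\pi\mu$ is the unique equilibrium measure for $\G$.
\end{teo}

\begin{proof}
Put $b(v)=\sum_{u\in B(X),\,\pi(u)=v}a(u)$. Summing \ref{W1} and \ref{W2} over fibres shows that $b$ is a weight, with the same $p$, $\delta$ and $Z_n$ as $a$. Since $g_n(y)=e^{-C}b(y_1\dots y_n)$, the sequence $\G$ is a Bowen sequence whose associated function is $b$. By Remark \ref{onlyweight}, Theorems \ref{main} and \ref{varprin} apply to $\G$, and $P(\G)=P(\F)$. Summing \eqref{G} over a fibre shows that $\pi\mu$ is Gibbs for $b$. Finally,
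\[
\sum_jb(j)\log b(j)=\sum_{i\in B_1(X)}a(i)\log b(\pi(i))\geq\sum_ia(i)\log a(i),
\]
so \eqref{star} passes from $\F$ to $\G$.
\end{proof}

It remains to place \cite[Theorem 6.1]{ILY} in this setting. A sequence is \emph{almost-additive} if it satisfies \ref{C1} and $f_{n+m}(x)\geq e^{-C}f_n(x)f_m(\sigma^nx)$. A subshift $X$ is \emph{finitely irreducible} if there is a finite set $W\subset B(X)$ such that any $u,v\in B(X)$ admit $w\in W$ with $uwv\in B(X)$. It is \emph{finitely primitive} if the words of $W$ can be taken of equal length. It is an \emph{irreducible countable sofic shift} if $X=\rho(\bar X)$, where $\bar X$ is an irreducible countable Markov shift and $\rho$ is a one-block factor map under which each symbol has finitely many preimages. For $j\in B_1(X)$, let $Z_n(\F,j)$ be the sum of $f_n(x)$ over the points $x\in[j]\cap X$ with $\sigma^nx=x$. The \emph{Gurevich pressure} is $P_G(\F)=\limsup_n(1/n)\log Z_n(\F,j)$.

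\begin{coro}\label{sofic}
Let $X$ be finitely irreducible and $\F$ an almost-additive Bowen sequence on $X$ with $Z_1(\F)<\infty$. Then Theorems \ref{main}, \ref{varprin} and \ref{factor} apply to $\F$. If $X=\rho(\bar X)$ is also an irreducible countable sofic shift, then $P_G(\F)=P(\F)$ for every choice of $j$. If $\bar X$ is finitely primitive, the upper limit defining $P_G(\F)$ is a limit.
\end{coro}

\begin{proof}
Put $\theta=e^{-2C}/M$. Almost-additivity and \eqref{bowen} give
\begin{equation}\label{concat}
f_{|u_1\dots u_r|}(x)\geq\theta^ra(u_1)\cdots a(u_r)\qquad\text{for } x\in[u_1\dots u_r]\cap X.
\end{equation}
Since $a$ has a positive minimum on $W$, the case $r=3$ gives \ref{C2}, with $p$ a bound for the lengths in $W$. This proves the first assertion.

For the rest we close up orbits as in \cite[Proposition 4.4]{ILY}. For each ordered pair of symbols in $\rho^{-1}(j)$, fix a word of $\bar X$ that connects them. Given $u\in B_n(X)$, choose $w,w'\in W$ with $jwuw'j\in B(X)$. Lift this word to $\bar X$, close it up with one of the fixed words, and project. We obtain a point $x=(jwuw'jz)^\infty\in X$, where $z$ belongs to a finite set independent of $u$. Let $k=|w|+|w'|+|z|+2$, which is bounded by a constant $L$. Then $\sigma^{n+k}x=x$, and \eqref{concat} gives $f_{n+k}(x)\geq\theta'a(u)$ with $\theta'>0$ independent of $u$ and $n$. For fixed $n$, the word $u$ is determined by $x$ and $|w|$. Therefore
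\[
\sum_{k=2}^LZ_{n+k}(\F,j)\geq\frac{\theta'}{p+1}Z_n.
\]
Together with $Z_n(\F,j)\leq Z_n(\F)$, this gives $P_G(\F)=P(\F)$. If $\bar X$ is finitely primitive, we can take $w,w',z$ to be images of its connecting words, which have a common length. Then only one value of $k$ occurs, and the limit exists.
\end{proof}

\end{document}
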